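\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\casehead}[1]{\smallskip\noindent\textit{#1}\enspace}

\title{Normal bundles of hyperelliptic curves:\\
a short proof of the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu proved that, on a smooth hyperelliptic curve of genus $g\ge2$ in
characteristic zero, the complete embedding in $\PP^n$, $n\ge3$, given
by a general line bundle of degree $n+g$ has semistable normal bundle
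exactly when $n\ge3g+1$. We give a short elementary proof. It also
shows that for $n\ge3g+1$ the normal bundle is stable, and that this
holds for every line bundle of degree $n+g$. The main step compares a
subbundle of the twisted conormal bundle with its conjugate under the
hyperelliptic involution. One inequality obtained in this way replaces
the cohomological computations of the original proof.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge2$ over an
algebraically closed field of characteristic zero. A nonspecial very
ample line bundle $L$ of degree $n+g$ has $n+1$ independent sections,
which give the \emph{complete embedding} $C\subset\PP^n$. Write $N_C$
for its normal bundle, and $\mu=\deg/\rk$ for slope. A bundle is
\emph{stable} when all its nonzero proper subbundles have smaller
slope, and \emph{semistable} when none has larger slope. We determine
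when $N_C$ has these properties for hyperelliptic $C$.

\subsection{Main results}

\paragraph{Hyperelliptic curves.}
For any hyperelliptic $C$ and any $L$ as above, $N_C$ is stable if
$n\ge3g+1$ and is not semistable if $3\le n\le3g$
(Theorem~\ref{thm:main}). This contains Liu's threshold theorem
\cite[Theorem 2.1]{Liu}, which concerns semistability for general $L$.
Our proof uses no result of \cite{Liu}. That paper goes on to study
incomplete embeddings, which we do not consider.

\paragraph{General curves.}
As a consequence, $N_C$ is stable for a general pair $(C,L)$ of genus
$g$ and degree $n+g$ once $n\ge3g+1$ (Corollary~\ref{cor:general}).

\subsection{Obstacles}

Projection from points of $C$ suggests an induction on $n$. The
difficulty is that a projection can land below the threshold, where the
normal bundle is unstable. Liu projects from all $2g+2$ Weierstrass
points and handles the range $3g+1\le n\le5g+2$ separately. The ten
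lemmas that prepare this argument \cite[Lemmas 4.1--4.10]{Liu} filter
$N_C$ by means of a scroll, compute the cohomology of several twists,
and identify two connecting homomorphisms. Generality of $L$ is needed
to make the second of these injective.

\subsection{The main ideas}

\paragraph{Conjugate subbundles.}
We regard a subbundle $T\subset N_C^*\otimes L$ as a family of
subspaces $T_x\subset H^0(L(-2x))$. The hyperelliptic involution
$\iota$ need not preserve $L$, but it always acts on the parameter $x$.
The spans $T_x+T_{\iota x}$ form a bundle $P$ on $\PP^1$. Since $T_x$
and $T_{\iota x}$ come together at each Weierstrass point, counting
degrees bounds $\deg T$ in terms of $P$ (Lemma~\ref{lem:key}).

\paragraph{The constant part.}
The trivial summands of $P$ form a linear series $X\subset H^0(L)$. If
$T$ violates stability, the degree bound forces $X$ to be large and to
vanish at some Weierstrass points. We project from these points and
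apply the inductive hypothesis to the part of $T$ lying in $X$.

\paragraph{Base points and cusps.}
The induction leaves one possibility: $X$ has small codimension in the
projected series, and $T$ contains the whole twisted conormal bundle of
$X$. A series of small codimension has too few base points and cusps
for this to happen (Lemma~\ref{lem:subseries}).

\subsection{Relation to earlier work}

The threshold is due to Liu \cite{Liu}. We also take from that paper
the normalization of degrees, the idea of projecting from Weierstrass
points, and the use of the base points and ramification of a fixed
subseries. Lemma~\ref{lem:key} plays the role of
\cite[Lemma 4.5]{Liu}. Instability below the threshold is the scroll
argument of \cite[Section 2]{Liu} in dual form; for genus two see also
\cite[Example 5.6]{CLV}. The double vanishing in the proof of
Lemma~\ref{lem:key} is dual to the description of pointing bundles in
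\cite{ALY}. Taking the sum and intersection of a subsheaf and its
Galois conjugate is a standard device. What is new here is its use
inside $H^0(L)\otimes\OO_C$, together with the passage to the constant
part.

For arbitrary curves, Ein and Lazarsfeld \cite{EL} conjectured that
$N_C$ is semistable when $\deg L$ is large, and proved this in genus
one. Ein and Niu \cite[Corollary 1.4]{EN} proved semistability for
$n=4g+1$. Du and Sun \cite{DS} use Picard bundles to prove stability
for $\deg L\ge16g^2+5g+1$, and Bridgeland stability to prove it for
$g=2$ and $n\ge10$. Parts of our stronger statement also follow from
\cite[Theorems 4.11 and 4.12]{Liu}, namely semistability for every $L$
when $g=2$ and $n\ge7$, and stability for general $L$ when $g\ge3$ and
$n>2g^2+1$.

\subsection{Organization}

Section~\ref{sec:threshold} states the theorem and treats the range
$n\le3g$. Section~\ref{sec:conventions} fixes conventions and records
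two elementary facts. Section~\ref{sec:stability} proves stability for
$n\ge3g+1$.

\section{The threshold for every polarization}\label{sec:threshold}

From now on, except in Corollary~\ref{cor:general}, $C$ is an arbitrary
smooth hyperelliptic curve of genus $g\ge2$. Let $\pi:C\to\PP^1$ be the
double cover, $\iota$ its involution, and $A=\pi^*\OO_{\PP^1}(1)$.

\begin{theorem}[Sharp threshold]\label{thm:main}
Let $n\ge3$. A general $L\in\Pic^{n+g}(C)$ is nonspecial and very
ample, and if $n\ge3g+1$ then every $L\in\Pic^{n+g}(C)$ is. For any
nonspecial very ample $L$ of this degree, the normal bundle of the
complete embedding $C\subset\PP^n$ is stable if $n\ge3g+1$, and is not
semistable if $n\le3g$.
\end{theorem}

For such an $L$, put $r=n-1$ and $V=H^0(L)$, so that $\deg L=r+g+1$ and
$\dim V=r+2$. The bundle $J^1(L)$ of first jets is an extension of $L$
by $K_CL$, so it has degree $2r+4g$. Define $R_L$ by
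\[
 0\longrightarrow R_L\longrightarrow V\otimes\OO_C
 \longrightarrow J^1(L)\longrightarrow0.
\]
The Euler sequence gives $R_L\simeq N_C^*\otimes L$, so $N_C$ is stable
or semistable exactly when $R_L$ is. The fiber of $R_L$ at $x$ is
$H^0(L(-2x))$, and
\begin{equation}\label{eq:slope}
 \rk R_L=r,\qquad \mu(R_L)=-2-\frac{4g}{r}.
\end{equation}

The kernel of $H^0(A)\otimes\OO_C\to A$ is $A^{-1}$. Its fiber at $x$
is spanned by a section with divisor $x+\iota x$. Multiplication by the
$i$th power of this section gives a subbundle
\begin{equation}\label{eq:U}
 U_i=H^0(LA^{-i})\otimes A^{-i}\subset V\otimes\OO_C,
 \qquad (U_i)_x=H^0\bigl(L(-i(x+\iota x))\bigr).
\end{equation}

\begin{lemma}[The scroll subsheaf]\label{lem:scroll}
The bundle $R_L$ has a subsheaf of rank $r-1$ and slope at least
$-2-(r+g-1)/(r-1)$.
\end{lemma}

\begin{proof}
As $L$ is very ample, $h^0(LA^{-1})=r$. The kernel $M$ of
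$H^0(LA^{-1})\otimes\OO_C\to LA^{-1}$ therefore has rank $r-1$ and
degree at least $-(r+g-1)$. The subbundle $M\otimes A^{-1}\subset U_1$
has fiber $H^0(L(-2x-\iota x))$ at a general point $x$, so it lies in
$R_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H^1(L(-x-y))\ne0$ for some $x,y\in C$, then $L\simeq K_C(x+y-D)$
with $D$ effective of degree $g-n\le g-3$. Such line bundles form a
family of dimension at most $g-1$, which is empty if $n>g$. Every other
$L$ is nonspecial and very ample.

If $2\le r\le3g-1$, then
\[
 4g(r-1)-r(r+g-1)=(r-2)(3g-1-r)+2g-2>0,
\]
so the subsheaf in Lemma~\ref{lem:scroll} has larger slope than $R_L$.
If $r\ge3g$, then $R_L$ is stable by Theorem~\ref{thm:stable} below.
\end{proof}

\begin{corollary}[General curves]\label{cor:general}
If $g\ge2$ and $n\ge3g+1$, then $N_C$ is stable for a general curve $C$
of genus $g$ and a general $L\in\Pic^{n+g}(C)$.
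\end{corollary}

\begin{proof}
The stack of pairs $(C,L)$ is irreducible. Stability of $R_L$ is an
open condition on it, and the hyperelliptic pairs satisfy this
condition.
\end{proof}

\section{Conventions and reduced degrees}\label{sec:conventions}

A subbundle is a subsheaf with locally free quotient, and $E_x$ denotes
the fiber of a bundle $E$ at $x$. Let $W\subset C$ be the set of $2g+2$
Weierstrass points. We identify subsets of $W$ with reduced divisors.

The \emph{reduced degree} of a vector bundle $T$ on $C$ is
\[
 m(T)=-\deg T-2\rk T.
\]
It is additive in exact sequences, and $m(R_L)=4g$. By
\eqref{eq:slope}, $R_L$ is stable exactly when
\[
 r\,m(T)>4g\rk T
\]
for every nonzero proper subbundle $T\subset R_L$. We use two
elementary facts.

\begin{itemize}
\item[(F1)] A subsheaf of rank $u$ in a direct sum of line bundles of
degree at most $b$ has degree at most $ub$. Indeed, it projects
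injectively to the sum of some $u$ of the summands.

\item[(F2)] Let $X\subset V$ have dimension at least two, and let
$a_p<b_p$ be the two smallest vanishing orders at $p$ of sections in
$X$. Then $X\otimes\OO_C\to J^1(L)$ has generic rank two, and its
cokernel has length $a_p+b_p-1$ at $p$. Indeed, the map is locally
$f\mapsto(f,f')$, and the length is the least order of a $2\times2$
minor $fh'-hf'$. Choose a basis of $X$ with distinct orders at $p$. In
characteristic zero, sections of orders $a\ne b$ give a minor of order
exactly $a+b-1$.
\end{itemize}

\section{Stability above the threshold}\label{sec:stability}

Throughout this section $L$ is nonspecial and very ample of degree
$r+g+1$. Sections~\ref{sec:span} and~\ref{sec:constant} concern an
arbitrary subbundle $T\subset R_L$ of rank $q$.
Section~\ref{sec:subseries} treats subbundles that come from a
subseries, and Section~\ref{sec:induction} contains the induction.

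\subsection{The span of a subbundle and its conjugate}\label{sec:span}

Let $\iota$ act on $V\otimes\OO_C$ through the second factor. The
conjugate $\iota^*T\subset V\otimes\OO_C$ has fiber $T_{\iota x}$ at
$x$. The generic fiber of $T+\iota^*T$ is invariant under $\iota$, so
by Galois descent it is defined over the function field of $\PP^1$.
Hence the saturation of $T+\iota^*T$ is $\pi^*P$ for a subbundle
$P\subset V\otimes\OO_{\PP^1}$. Define integers $j,\alpha\ge0$ and a
subset $Z\subset W$ by
\[
 \rk P=q+j,\qquad \deg P=-\alpha,\qquad
 Z=\{w\in W: P_{\pi(w)}\subset H^0(L(-w))\}.
\]
The intersection $T\cap\iota^*T$ has rank $q-j$. Its fiber at a general
point $x$ consists of sections vanishing on $2x+2\iota x$, so it lies
in the bundle $U_2$ of \eqref{eq:U}. By (F1),
\begin{equation}\label{eq:intersection}
 \deg(T\cap\iota^*T)\le-4(q-j).
\end{equation}

\begin{lemma}[The conjugation inequality]\label{lem:key}
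One has
\[
 m(T)\ge j(g-1)+\alpha+(2g+2-|Z|).
\]
\end{lemma}

\begin{proof}
Let $P_0\subset P$ be the subsheaf of local sections whose value at
$\pi(w)$ lies in $H^0(L(-w))$ for each $w\in W$. This is one condition
for each $w\notin Z$, so
\[
 \deg P_0=-\alpha-(2g+2-|Z|).
\]

We claim that $T\subset\pi^*P_0$. Fix $w\in W$, a local parameter $t$
at $w$, a trivialization of $L$ near $w$, and a basis $(f_i)$ of $V$.
Since $\pi^*(\pi(w))=2w$, a local section $\sum f_i\otimes c_i(t)$ of
$\pi^*P$ lies in $\pi^*P_0$ exactly when
\[
 \sum f_i(0)c_i(t)\equiv0\pmod{t^2}.
\]
A section of $T$ lies in $R_L$, so it satisfies
$\sum f_i(t)c_i(t)=\sum f_i'(t)c_i(t)=0$. The claim follows because
$f_i(0)\equiv f_i(t)-tf_i'(t)\pmod{t^2}$.

Conjugating gives $\iota^*T\subset\pi^*P_0$ as well. In a frame of
$\pi^*P_0$ pulled back from $\PP^1$, a local section and its conjugate
have the same value at $w$. Thus $T$ and $\iota^*T$ have the same image
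in the fiber $(\pi^*P_0)_w$, and this image has dimension at most $q$.
The torsion sheaf $\pi^*P_0/(T+\iota^*T)$ therefore has length at least
$j$ at each point of $W$. With \eqref{eq:intersection}, this gives
\[
 2\deg T=\deg(T+\iota^*T)+\deg(T\cap\iota^*T)
 \le2\deg P_0-j(2g+2)-4(q-j).
\]
Equivalently, $m(T)\ge j(g-1)-\deg P_0$.
\end{proof}

\subsection{The constant part}\label{sec:constant}

Put
\[
 X=H^0(\PP^1,P)\subset V,\qquad T_1=T\cap(X\otimes\OO_C).
\]
The space $X$ lies in every fiber of $P$, so $X\subset H^0(L(-Z))$.

\begin{lemma}\label{lem:constant}
One has $\dim X\ge q+j-\alpha$, $\ \rk T_1\ge q-\alpha$, and
$m(T_1)\le m(T)$.
\end{lemma}

\begin{proof}
The bundle $P$ splits into line bundles of nonpositive degree, and the
trivial summands make up $X\otimes\OO_{\PP^1}$. So
$P'=P/(X\otimes\OO_{\PP^1})$ is a sum of at most $\alpha$ line bundles
of negative degree. This proves the first inequality. The second holds
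because $T/T_1$ embeds in $\pi^*P'$. The summands of $\pi^*P'$ have
degree at most $-2$, so (F1) gives $m(T/T_1)\ge0$, which is the third.
\end{proof}

\begin{lemma}\label{lem:small-j}
If $j=0$, then $m(T)\ge2q$. If $j=1$, then either $m(T)\ge q+g$ or
$m(T)=q+g-1\le r-g-1$.
\end{lemma}

\begin{proof}
If $j=0$, then $T=\iota^*T$ and \eqref{eq:intersection} applies. Let
$j=1$. The map $X\otimes\OO_C\to J^1(L)$ factors through the line
bundle $\pi^*P/T$, so $\dim X\le1$ by (F2). Lemma~\ref{lem:constant}
gives $\alpha\ge q+1-\dim X\ge q$. If $m(T)<q+g$, then
Lemma~\ref{lem:key} forces
\[
 m(T)=q+g-1,\qquad \alpha=q,\qquad \dim X=1,\qquad Z=W.
\]
Evaluation of sections gives a map $\pi^*P/T\to L$. It is nonzero
because $X\ne0$, and it vanishes on $W$ because $Z=W$. Its source has
degree $-2q-\deg T=m(T)$. Hence $m(T)\le\deg L(-W)=r-g-1$.
\end{proof}

\subsection{Subseries of small codimension}\label{sec:subseries}

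\begin{lemma}\label{lem:subseries}
Let $Y\subset H^0(L)$ be a subspace of codimension $c$, and assume
$\deg L\ge2g+1+2c$. Then the kernel $R_Y$ of $Y\otimes\OO_C\to J^1(L)$
has rank $\dim Y-2$, and $m(R_Y)\ge4g$.
\end{lemma}

\begin{proof}
Since $\dim Y\ge g+2$, (F2) applies to $Y$ and gives
$\rk R_Y=\dim Y-2=r-c$. In the notation of (F2), we claim that
$\sum_p(b_p-1)\le c$.

If not, choose distinct points $p_1,\dots,p_k$ and integers
$1\le u_i\le b_{p_i}-1$ with $\sum u_i=c+1$. The divisor
$D=\sum(u_i+1)p_i$ has degree $c+1+k\le2c+2$. Thus $L(-D)$ is
nonspecial and $H^0(L)\to H^0(L|_D)$ is onto. Since
$u_i+1\le b_{p_i}$, the restriction of $Y$ to $(u_i+1)p_i$ has
dimension at most one. So the image of $Y$ in $H^0(L|_D)$ has dimension
at most $k$ and codimension at least $c+1$, a contradiction.

As $a_p+b_p-1\le2(b_p-1)$, the cokernel of $Y\otimes\OO_C\to J^1(L)$
has length at most $2c$. Hence $-\deg R_Y\ge2r+4g-2c=2\rk R_Y+4g$.
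\end{proof}

\subsection{The induction}\label{sec:induction}

\begin{theorem}\label{thm:stable}
If $r\ge3g$, then $R_L$ is stable for every $L\in\Pic^{r+g+1}(C)$.
\end{theorem}

\begin{proof}
Assume the statement in all ranks $r'$ with $3g\le r'<r$; for $r=3g$
this assumes nothing. Suppose that $T\subset R_L$ is a subbundle whose
rank $q$ and reduced degree $m=m(T)$ satisfy
\begin{equation}\label{eq:bad}
 0<q<r,\qquad mr\le4gq.
\end{equation}
In particular $3m\le4q$. Attach $P,j,\alpha,Z,X,T_1$ to $T$ as above.

\casehead{Step 1: $j\ge2$.}
We use Lemma~\ref{lem:small-j}. If $j=0$, then $m\ge2q$, contrary to
$3m\le4q$. Let $j=1$. If $m\ge q+g$, then $mr>q(r+g)\ge4gq$, contrary
to \eqref{eq:bad}. So $m=q+g-1\le r-g-1$. Now $mr>q(r+g-1)$, and
\eqref{eq:bad} forces $r=3g$. But then $q\le g$, and
$3m-4q=3g-3-q>0$, again a contradiction.

\casehead{Step 2: the size of the constant part.}
Put
\[
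 s=r-q,\qquad e=4g-m,\qquad z=r-4g.
\]
Condition \eqref{eq:bad} says that $0<4gs\le er$. Hence $e\ge1$ and
\begin{equation}\label{eq:upper}
 4g(s-e)\le ez.
\end{equation}
In this notation Lemma~\ref{lem:key} reads
\begin{equation}\label{eq:Z}
 e+(j-2)(g-1)\le|Z|-\alpha,
\end{equation}
so $Z$ is nonempty. Put $L_1=L(-Z)$ and $r_1=r-|Z|$. Since
$|Z|\le2g+2$,
\begin{equation}\label{eq:r1}
 r_1\ge z+2g-2.
\end{equation}
Also $\deg L_1\ge r-g-1\ge2g-1$, so $h^0(L_1)=r_1+2$. Let $c\ge0$ be
the codimension of $X$ in $H^0(L_1)$. Lemma~\ref{lem:constant} gives
\[
 c+j-2\le s-(|Z|-\alpha),\qquad r_1-\rk T_1\le s-(|Z|-\alpha).
\]
Substituting \eqref{eq:Z}, we obtain
\begin{equation}\label{eq:lower}
 c+g(j-2)\le s-e,\qquad r_1-\rk T_1\le s-e.
\end{equation}
In particular $s\ge e$. By \eqref{eq:upper} we have $z\ge0$, that is,
$r\ge4g$.

\casehead{Step 3: projection from points of $Z$.}
Let $Z'\subset Z$ be nonempty and put $r'=r-|Z'|$. The line bundle
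$L(-Z')$ has degree at least $3g-1\ge2g+1$, so it is nonspecial and
very ample. We have $X\subset H^0(L(-Z'))$, and $L(-Z')$ agrees with
$L$ away from $Z'$. Hence $T_1\subset R_{L(-Z')}$. If $r'\ge3g$, the
latter bundle is stable by induction, and therefore
\begin{equation}\label{eq:induction}
 4g\rk T_1\le m(T_1)\,r'\le mr'.
\end{equation}
This includes the cases $T_1=0$ and $T_1=R_{L(-Z')}$. We apply it
twice.

First let $Z'$ be one point, which is allowed because $r\ge4g$. Then
$4g(q-\alpha)\le m(r-1)<4gq$. So $\alpha\ge1$, and \eqref{eq:Z} gives
$e\le2g+1$.

Next suppose that $r_1\ge3g$, and take $Z'=Z$. Then
\eqref{eq:induction}, \eqref{eq:lower} and \eqref{eq:upper} give
\[
 er_1\le4g(r_1-\rk T_1)\le4g(s-e)\le ez,
\]
contrary to \eqref{eq:r1}. So $r_1\le3g-1$, and \eqref{eq:r1} gives
$z\le g+1<2g$.

\casehead{Step 4: conclusion.}
With these bounds on $e$ and $z$, inequality \eqref{eq:upper} yields
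\[
 2(s-e)\le\frac{(2g+1)z}{2g}<z+1.
\]
Thus $2(s-e)\le z<2g$, and \eqref{eq:lower} forces $j=2$ and $2c\le z$.
By \eqref{eq:r1},
\[
 \deg L_1=r_1+g+1\ge z+3g-1\ge2g+1+2c.
\]
So Lemma~\ref{lem:subseries} applies to $X\subset H^0(L_1)$. The kernel
$R_X$ contains $T_1$ and has corank two in $X\otimes\OO_C$. On the
other hand, $(X\otimes\OO_C)/T_1$ embeds in $\pi^*P/T$, which is
locally free of rank $j=2$. It follows that $T_1=R_X$. Therefore
\[
 m\ge m(T_1)=m(R_X)\ge4g,
\]
which contradicts $e\ge1$.
\end{proof}

\end{document}
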